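\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Filling functions of the quaternionic Heisenberg group]{Filling functions of the quaternionic Heisenberg group in the middle dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the filling function of the quaternionic Heisenberg group of dimension $4n+3$ grows like $V^{(n+2)/(n+1)}$ in dimension $2n+2$, and like $V^{(n+3)/(n+2)}$ in dimension $2n+3$, the latter up to a logarithmic factor if $n\geq2$. For real fillings we also find the exact growth in dimension $2n+1$. Thus, unlike the Heisenberg group, this group violates the Euclidean isoperimetric inequality in at least three dimensions. By using CR functions we prove that $3n+3$ is a fourth such dimension if $n\geq 2$.
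\end{abstract}
\maketitle

\section{Introduction}
Filling functions are basic quasi-isometry invariants of groups. For a simply connected nilpotent Lie group with a left invariant Riemannian metric, the \emph{$k$-th filling function} is
\[
F^k(V):=\sup_{\M(T)\leq V}\ \inf_{\partial Y=T}\M(Y),
\]
where $\M$ is the mass, $T$ is an integral $(k-1)$-cycle and $Y$ is an integral $k$-chain. If $T$ is integral and $Y$ is allowed to be real, we get Gersten's \emph{real filling function} $F^k_\R\leq F^k$ (cf. \cite{LM}). In Euclidean space both grow like $V^{k/(k-1)}$ \cite{FF}. For the Heisenberg group of dimension $2n+1$, Gromov \cite{GromovAI} conjectured the growth of every $F^k$, and his conjecture was proved by Burillo \cite{Burillo} and Young \cite{Young1,Young2}. The growth is Euclidean for $k\leq n$, super-Euclidean for the single value $k=n+1$, and sub-Euclidean for all larger $k$.

The next case among horospheres of rank one symmetric spaces is the \emph{quaternionic Heisenberg group} $G=\HH^n\times{\rm Im}\,\HH$. Pittet \cite{Pittet} computed its Dehn function for $n=1$. Gruber \cite{Gruber1,Gruber2} proved
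\begin{equation}\label{known}
F^k(V)\asymp
\begin{cases}
V^{\frac{k}{k-1}},& 2\leq k\leq n,\\
V^{\frac{n+2}{n}},& k=n+1,\\
V^{\frac{k+3}{k+2}},& 3n+5\leq k\leq 4n+3.
\end{cases}
\end{equation}
These formulae follow the pattern of the Heisenberg group, but they leave out about half of the dimensions. The reason is that the method uses horizontal cells, which exist in $G$ only up to dimension $n$. For $n+2\leq k\leq 3n+3$ there are general polynomial upper bounds (cf. \cite{Pallier} and references therein), but as far as we know no exponent has been computed. It has also remained open whether $n+1$ is the only super-Euclidean dimension.

In this paper we answer the last question negatively and compute three of the missing exponents. Throughout, $V\geq2$.

\begin{thm}\label{main}
For the quaternionic Heisenberg group of dimension $4n+3$, $n\geq1$, we have
\begin{gather}
F^{2n+1}_\R(V)\asymp V^{\frac{2n+2}{2n+1}},\label{m1}\\
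F^{2n+2}_\R(V)\asymp F^{2n+2}(V)\asymp V^{\frac{n+2}{n+1}},\label{m2}\\
V^{\frac{n+3}{n+2}}\lesssim F^{2n+3}_\R(V)\leq F^{2n+3}(V)\lesssim (V\log V)^{\frac{n+3}{n+2}}.\label{m3}
\end{gather}
If $n=1$, the logarithm in \eqref{m3} can be omitted.
\end{thm}

\begin{thm}\label{hardy}
For every $\varepsilon>0$ we have $F^{3n+3}(V)\geq F^{3n+3}_\R(V)\geq c_\varepsilon V^{\frac{2n+4}{2n+3}-\varepsilon}$ for all large $V$.
\end{thm}

So the growth is super-Euclidean for $k=n+1,\,2n+2,\,2n+3$, and also for $k=3n+3$ if $n\geq2$. For example, the seven-dimensional group has $F^4\asymp V^{3/2}$ and $F^5\asymp V^{4/3}$. For $k\geq 4$ the function $F^k$ is equivalent to the Dehn function of order $k-1$ of any lattice in $G$ (cf. \cite[Section 2.1]{Young2}). We do not obtain the complete list of exponents. In the range $n+2\leq k\leq3n+3$, the integral ones other than those in \eqref{m2}--\eqref{m3} remain undetermined. In \eqref{m1} the upper bound is proved only for real fillings.

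We follow Young \cite{Young2} in approximating a cycle at all dyadic scales by means of its intersection numbers with a randomly placed dual complex. Three further ingredients make this work in the middle dimensions. The first is to replace horizontal cells by projections of Legendrian cells in the twistor space of $G$. These exist up to dimension $2n+2$. The second is an $L^1$ estimate for intersection numbers which takes cancellation into account. It is proved with Rumin's projection \cite{Rumin1,Rumin2}. For $2n$-cycles one also needs the fact that the horizontal part of a cycle satisfies a system whose Hodge-Laplacian is the scalar SubLaplacian. For $n=1$ this is the tangential $2$-Cauchy-Fueter system, and the identity is that of Shi and Wang \cite[Proposition 2.4]{SW}. The third ingredient is the choice of extremal cycles. The one for \eqref{m2} is the boundary of a complex hyperbolic subspace of quaternionic hyperbolic space. The cycles for Theorem \ref{hardy} are not dilates of a fixed cycle, and are obtained by rounding a closed form built from CR functions.

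In Section 2, we collect the facts about forms and chains on $G$ and construct the Legendrian chains. In Section 3, we establish the $L^1$ estimate. In Section 4, we use it to approximate cycles and derive the upper bounds. In Section 5, we prove the lower bounds of both theorems.

\section{Forms and chains on the quaternionic Heisenberg group}

\subsection{The group, the excess and dual forms}
Let $I_1,I_2,I_3$ be left multiplication by $\bi,\bj,\bk$ on $\HH^n=\R^{4n}$, and let $\omega_a(x,y):=\langle I_ax,y\rangle$. Identify ${\rm Im}\,\HH$ with $\R^3$. The multiplication of $G$ is
\[
(x,t)\cdot(y,s)=\left(x+y,\ t+s-\tfrac12\omega(x,y)\right),\qquad \omega=(\omega_1,\omega_2,\omega_3).
\]
The forms $dx_i$ and
\begin{equation}\label{theta}
\theta_a:=dt_a+\tfrac12\omega_a(x,dx),\qquad{\rm i.e.}\quad \theta:=\theta_1\bi+\theta_2\bj+\theta_3\bk=dt+\tfrac12{\rm Im}(dx\,\bar x),
\end{equation}
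are left invariant, and $d\theta_a=\omega_a$. We declare them orthonormal. The dual frame $X_i,Z_a$ satisfies $[X_i,X_j]=-\sum_a\omega_a(e_i,e_j)Z_a$. The dilations are $\delta_r(x,t)=(rx,r^2t)$. Put
\[
N:=4n+3,\qquad Q:=4n+6,\qquad \Gamma:=\Z^{4n}\times\tfrac12\Z^3 .
\]
Then $\Gamma$ is a lattice with $\delta_2\Gamma\subset\Gamma$. Fix a smooth $\Gamma$-invariant triangulation of $G$ in which the subgroup $E:=\R^n\times\{0\}$ is a subcomplex. By the deformation theorem \cite{FF}, the growth of the filling functions is the same whether we use simplicial chains, Lipschitz chains or compactly supported currents (integral or normal, respectively). In particular, for upper bounds we may assume that $T$ is simplicial.

A monomial in the left invariant coframe has \emph{excess} $e$ if it contains $e$ factors $\theta_a$. If its degree is $q$, its \emph{weight} is $q+e$. For a form $\eta$ we write $\eta_e$ for the component of excess $e$, and $\eta_{\leq e}:=\eta_0+\cdots+\eta_e$. Denote by $\|\eta\|$ the sum of the $L^1$ norms, or total variations, of its coefficients. For a $q$-form,
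\begin{equation}\label{scale}
\|(\delta_r^*\eta)_e\|=r^{q+e-Q}\|\eta_e\|.
\end{equation}
A $j$-current $T$ of finite mass has a \emph{dual form} $\eta$ of degree $N-j$ with measure coefficients, defined by $T(\alpha)=\int\eta\wedge\alpha$. We have $\|\eta\|\asymp\M(T)$. The form dual to $\partial T$ is $\pm d\eta$, and the form dual to $\delta_{1/r}T$ is $\delta_r^*\eta$.

We say that a Lipschitz $j$-chain $c$ has \emph{excess at most $e$} if every product of $e+1$ of the $\theta_a$'s pulls back to zero almost everywhere on its simplices. In this case, for smooth $j$-forms $\alpha$,
\begin{equation}\label{exc}
\M(\delta_rc)\leq r^{j+e}\M(c)\quad(r\geq1),\qquad
\int_G\Big|\int_{gc}\alpha\Big|\,dg\lesssim\M(c)\,\|\alpha_{\leq e}\|.
\end{equation}
The second inequality follows from Fubini's theorem, since $G$ is unimodular.

\subsection{Lie algebra cohomology and Rumin's projection}
The cohomology $H^*(\mathfrak g)$ of the Lie algebra of $G$ is graded by the excess.

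\begin{lem}\label{kostant}
$H^{2n+1}(\mathfrak g)$ has excess at most $1$, $H^{2n+2}(\mathfrak g)$ has excess exactly $2$, and $H^{2n+3}(\mathfrak g)$ has excess at least $2$.
\end{lem}
\begin{proof}
The algebra $\mathfrak g\otimes\C$ is the nilradical of a parabolic subalgebra of $\mathfrak{sp}(2n+4,\C)$. Its horizontal roots are $\epsilon_1\pm\epsilon_i,\epsilon_2\pm\epsilon_i$ with $i\geq3$, and its central roots are $2\epsilon_1,\epsilon_1+\epsilon_2,2\epsilon_2$. Let $\varrho=(n+2,n+1,\ldots,1)$. By Kostant's theorem \cite{Kostant}, the cohomology is a sum of irreducible modules of the Levi factor, one for each Levi-dominant Weyl conjugate $\varrho'=(a,b,\ldots)$ of $\varrho$. This module is generated by the product of the covectors of those roots of the nilradical which are negative on $\varrho'$. The sum of these roots is $\varrho-\varrho'$. Hence the weight is $2n+3-a-b$, the excess $e$ is the number of negative numbers among $a,a+b,b$, and the degree is
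\[
q=2n+3-(a+b)-e.
\]
Here $a>b$ are nonzero integers with $|a|\neq|b|$. For $e=0,1,2,3$ we have respectively $a+b\geq3$, $a+b\geq1$, $a+b\leq-1$, $a+b\leq-3$. This gives $q\leq2n$, $q\leq2n+1$, $q\geq2n+2$, $q\geq2n+3$.
\end{proof}

Let $\Pi_0$ be the pointwise orthogonal projection of $\wedge^*\mathfrak g^*$ onto the harmonic representatives of $H^*(\mathfrak g)$. We need the following theorem of Rumin.

\begin{thm}\label{rumin}{\rm(\cite{Rumin1,Rumin2})}
There is a left invariant differential operator $B$ on forms, lowering the degree by one and commuting with dilations, such that $\Pi:=1-dB-Bd$ satisfies $\Pi=\Pi\Pi_0\Pi$. If $\alpha=\Pi_0\alpha$ has pure weight, then $\Pi\alpha-\alpha$ has only components of larger weight.
\end{thm}

Clearly $d\Pi=\Pi d$. A left invariant differential operator commuting with dilations maps the component of weight $w$ to that of weight $w'$ by a homogeneous operator of degree $w'-w$. So it never lowers the weight. Together with $\Pi=\Pi\Pi_0\Pi$ and Lemma \ref{kostant}, this gives:
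\begin{enumerate}
\item[(a)] in degree $2n+1$, $\Pi\eta$ depends only on $\eta_{\leq1}$;
\item[(b)] in degree $2n+2$, $\Pi\eta$ depends only on $\eta_{\leq2}$, and $(\Pi\eta)_{\leq1}=0$.
\end{enumerate}

\subsection{Legendrian chains}
Let ${\rm Lip}_*(G)$ be the complex of integral Lipschitz singular chains. By a \emph{system of type $(m,e)$} we mean an augmented complex $\mathscr L_m\to\cdots\to\mathscr L_0\to\Z\to0$, exact in degrees less than $m$, on which the group generated by left translations and dilations acts. It comes with an equivariant, augmentation preserving chain map $\mathscr L_*\to{\rm Lip}_*(G)$ whose values have excess at most $e$.

\begin{lem}\label{system}
There exist systems of types $(2n+2,2)$ and $(2,1)$.
\end{lem}
\begin{proof}
On $G\times\R^2$, an open part of the twistor space of $G$ (cf. \cite{Biquard}), consider
\[
\Theta:=\theta_1+a\theta_2+b\theta_3,\qquad (a,b)\in\R^2.
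\]
Since $\R^2$ is contractible, there is a smooth map $p:\R^2\to\HH\setminus\{0\}$ with $\bar p\,\bi\, p=\bi+a\bj+b\bk$. Then $\omega_1(px,py)=(\omega_1+a\omega_2+b\omega_3)(x,y)$. Write $\frac12\omega_1(px,dp\,x)=A_1\,da+A_2\,db$, where $A_1,A_2$ are functions of $(x,a,b)$. In the global coordinates
\[
x'=px,\quad t'=t_1+at_2+bt_3,\quad a,\quad b,\quad a'=t_2+A_1,\quad b'=t_3+A_2
\]
we have
\[
\Theta=dt'+\tfrac12\omega_1(x',dx')-a'\,da-b'\,db.
\]
So $(G\times\R^2,\ker\Theta)$ is contactomorphic to the Heisenberg group of dimension $2m+1$, $m=2n+2$.

Let $\mathscr L_*$ be generated by the singular simplices which are Lipschitz for the Carnot-Carath\'eodory metric of this Heisenberg group. Left translations and dilations of $G$ act by contactomorphisms, which are locally Lipschitz, so they preserve $\mathscr L_*$. For $j<m$, every Lipschitz map from $S^j$ to this Heisenberg group has a Lipschitz extension to the ball \cite{GromovCC,WY}. By induction on $j$, we can therefore assign to every simplex of dimension $j<m$ a cone compatible with the cones of its faces. Hence $\mathscr L_*$ is exact in these degrees. On each simplex we have $\theta_1=-a\theta_2-b\theta_3$ almost everywhere, so its projection to $G$ has excess at most $2$.

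For the second system, let $\mathscr L_0={\rm Lip}_0(G)$, and let $\mathscr L_1$ consist of the $1$-chains of excess $0$. Let $\mathscr L_2$ consist of the $2$-chains of excess at most $1$ with boundary in $\mathscr L_1$. Any two points are joined by a horizontal curve. A cycle in $\mathscr L_1$ is filled by the cones $(s,y)\mapsto\delta_s\gamma(y)$ over its simplices $\gamma$. They have excess at most $1$, because their $y$-derivative is horizontal.
\end{proof}

\section{The $L^1$ estimate}

For $\wedge^*\R^{4n}$-valued distributions on $G$, define
\[
d_H:=\sum_i dx_i\wedge X_i,\qquad d_H^*:=-\sum_i\iota_iX_i=-*d_H*,\qquad \Delta_b:=-\sum_iX_i^2,
\]
where $\iota_i$ is contraction with $e_i$ and $*$ is the Hodge star of $\R^{4n}$. Let
\[
W:=\{\beta\in\wedge^{2n}\R^{4n}:\ \omega_a\wedge\beta=0,\ a=1,2,3\}.
\]

\begin{lem}\label{weitz}
A $W$-valued distribution $\beta$ satisfies $\Delta_b\beta=(d_H^*\pm d_H*)\,d_H\beta$, with a sign depending only on $n$.
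\end{lem}
\begin{proof}
For the complex structure $I_1$, the forms $\omega_2\pm\sqrt{-1}\,\omega_3$ are a complex symplectic form and its conjugate. By the Lefschetz theorem, multiplication by the former is injective on forms of type $(p,p')$ with $p<n$, and multiplication by the latter is injective if $p'<n$. So the elements of $W$ are of type $(n,n)$ for $I_1$, and likewise for $I_2,I_3$. They are also primitive, so $*=\pm1$ on $W$ and $d_H^*\beta=\pm*d_H\beta$. Now
\[
d_Hd_H^*+d_H^*d_H=\Delta_b-\sum_{i,j}dx_i\wedge\iota_j\,[X_i,X_j]
=\Delta_b+\sum_a\Big(\sum_{i,j}\omega_a(e_i,e_j)\,dx_i\wedge\iota_j\Big)Z_a.
\]
Up to sign, the operator in brackets is the derivation induced by $I_a$. It annihilates forms of type $(n,n)$ for $I_a$.
\end{proof}

A left invariant operator on forms is called \emph{smoothing} if it acts on the coefficients by convolution with a matrix of $C_0^\infty$ functions.

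\begin{lem}\label{smooth}
Let $A$ be a smoothing operator and let $\eta$ be a closed, compactly supported $q$-form with measure coefficients. Then
\[
\|A\Pi\eta\|\leq C_A\|\eta_{\leq1}\|\quad{\rm if}\ q=2n+1,\qquad
\|A\Pi\eta\|\leq C_A\|\eta_{\leq2}\|\quad{\rm if}\ q=2n+2,\,2n+3.
\]
\end{lem}
\begin{proof}
The operator $A\Pi$ is smoothing, so the cases $q=2n+1,2n+2$ follow from (a) and (b). Let $q=2n+3$. By Lemma \ref{kostant}, $\Pi_0\Pi\eta=\varphi_2+\varphi_3$, where $\varphi_2$ is obtained from $\eta_{\leq2}$ by a left invariant differential operator. Since the values of $\varphi_3$ are Lie algebra cocycles, we have $\varphi_3=\theta_1\wedge\theta_2\wedge\theta_3\wedge\beta$ with $\beta$ valued in $W$. By Theorem \ref{rumin},
\[
\Pi\eta=\Pi\varphi_2+\varphi_3.
\]
We have $\|A\Pi\varphi_2\|\lesssim\|\eta_{\leq2}\|$. So it remains to prove $\|\beta*\chi\|\leq C_\chi\|\eta_{\leq2}\|$ for $\chi\in C_0^\infty(G)$, where $*$ now denotes convolution.

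The equation $d\Pi\eta=0$ reads $\theta_1\wedge\theta_2\wedge\theta_3\wedge d_H\beta=d\Pi\varphi_2$. The left hand side has weight $2n+7$, while $\eta_e$ has weight $2n+3+e$. Thus Lemma \ref{weitz} gives
\[
\Delta_b\beta=\sum_{e=0}^2\eta_e*p_e,
\]
where $p_e$ is the kernel, supported at the identity, of a homogeneous differential operator of degree $5-e\geq3$. Let $h_s$ be the heat kernel of $\Delta_b$, which is a Schwartz function \cite{FS}. As $\beta$ has compact support, $\beta*h_s\to0$ for $s\to\infty$, and so
\[
\beta*\chi=\sum_{e=0}^2\int_0^\infty\eta_e*(p_e*h_s*\chi)\,ds.
\]
For $s\leq1$ the functions $h_s*\chi$ are bounded in the Schwartz space, so $\|p_e*h_s*\chi\|\lesssim1$. For $s\geq1$ we have $\|p_e*h_s\|\lesssim s^{-3/2}$ by homogeneity. Hence the integral converges in $L^1$ with the required bound.
\end{proof}

Fix $\chi\in C_0^\infty(G)$ with integral $1$, and let $S:=\int\chi(g)R_g^*\,dg$, where $R_g$ is right translation. This is a smoothing operator commuting with $d$. By Cartan's formula,
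\[
1-S=dK+Kd,\qquad K:=-\int_G\int_0^1\chi(g)R_{\exp(s\log g)}^*\,\iota_{\log g}\,ds\,dg,
\]
and $K$ is convolution with compactly supported finite measures. For an operator $A$ write $A_r:=\delta_{1/r}^*A\delta_r^*$. Then $J:=SK_2-KS_2$ is smoothing, and
\begin{equation}\label{J}
S_r-S_{2r}=dJ_r+J_rd.
\end{equation}
In this section and the next, $r$ and $\rho$ run over $1,2,4,\ldots$.

For Lipschitz chains $c,c'$ of complementary dimensions, the intersection number $i(c,gc')$ is defined for almost every $g\in G$. The area formula gives
\begin{equation}\label{crofton}
\int_G|i(c,gc')|\,dg\lesssim\M(c)\M(c')
\end{equation}
(cf. \cite[Section 3]{Young2}). For cycles we need a better bound. We consider the following four cases, where $(m,e)$ is the type of a system from Lemma \ref{system}:
\begin{equation}\label{table}
\begin{array}{l|c|c|c}
&(m,e)&\kappa&\ell(r)\\\hline
k=2n+1&(2n+2,2)&2n+1&1\\
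k=2n+2&(2n+2,2)&2n+2&1\\
k=2n+3,\ n\geq2&(2n+2,2)&2n+4&1+\log r\\
k=5,\ n=1&(2,1)&6&1
\end{array}
\end{equation}
Put $q:=N-k+1$. In every case $q-1\leq m$.

\begin{thm}\label{L1}
In each case of \eqref{table}, let $c$ be a Lipschitz $q$-chain whose boundary has excess at most $e$. Then every Lipschitz $(k-1)$-cycle $T$ with $\M(T)\leq V$ satisfies
\[
\int_G|i(\delta_{1/r}T,gc)|\,dg\leq C_c\,Vr^{-\kappa}\ell(r).
\]
\end{thm}
\begin{proof}
Let $\eta$ be dual to $T$. By Lemma \ref{smooth} and \eqref{scale},
\begin{equation}\label{decay}
\|A\Pi\delta_\rho^*\eta\|\leq C_AV\rho^{-\kappa}
\end{equation}
for every smoothing operator $A$. Since $\eta$ is closed, $\eta=S\Pi\eta+d(K+SB)\eta$. So by \eqref{J},
\[
\eta=S_r\Pi\eta+d\zeta,\qquad \zeta:=(K+SB)\eta+\sum_{\rho<r}J_\rho\Pi\eta .
\]
The first term of $\zeta$ has norm $\lesssim V$, and $\|\delta_\rho^*J_\rho\Pi\eta\|\lesssim V\rho^{-\kappa}$ by \eqref{decay}. The degree of $\zeta$ is $q-1$, and $Q-(q-1)-e=k+3-e$. Hence \eqref{scale} gives
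\[
\|(\delta_r^*\zeta)_{\leq e}\|\lesssim\sum_{\rho\leq r}V\rho^{-\kappa}\Big(\frac\rho r\Big)^{k+3-e}\lesssim Vr^{-\kappa}\ell(r),
\]
because $k+3-e=\kappa$ in the third case of \eqref{table} and $k+3-e=\kappa+1$ in the others.

Let $\psi\geq0$ be a test function of integral $1$, and put $\alpha^\psi:=\int\psi(g')L_{g'}^*\alpha\,dg'$, where $L_{g'}$ is left translation. This operation produces smooth forms, commutes with $d$ and does not increase the norm of any component. By Stokes' theorem,
\[
\pm\int_G\psi(g')\,i(\delta_{1/r}T,g'gc)\,dg'=\int_{gc}(\delta_r^*\eta)^\psi
=\int_{gc}(S\Pi\delta_r^*\eta)^\psi+\int_{g\partial c}(\delta_r^*\zeta)^\psi.
\]
By \eqref{exc} and the estimates above, the $L^1$ norm in $g$ of the right hand side is at most $C_cVr^{-\kappa}\ell(r)$. The theorem follows by letting $\psi$ tend to the Dirac mass.
\end{proof}

\section{The upper bounds}

\subsection{Approximation of a cycle at all scales}
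The next proposition is a version of the construction in \cite{Young2}, with Theorem \ref{L1} in place of \eqref{crofton}. We formulate it with chain maps, since our cells are Lipschitz chains.

\begin{prop}\label{approx}
In each case of \eqref{table}, let $w>\kappa$, and let $T$ be a simplicial integral $(k-1)$-cycle with $\M(T)\leq V$. After a left translation of $T$, there are a dyadic number $R$, integral cycles $T_r$ for $r\leq R$, integral chains $Y_0$ and $Y_r$ for $r<R$, and numbers $\nu_r\geq0$ such that
\begin{gather*}
\partial Y_0=T-T_1,\qquad \partial Y_r=T_r-T_{2r},\qquad T_R=0,\qquad \M(Y_0)\lesssim V,\\
\M(\delta_{1/r}Y_r)+\M(\delta_{1/r}T_{2r})\lesssim\nu_r,\qquad \sum_{r<R}r^w\nu_r\lesssim (V\ell(V))^{w/\kappa}.
\end{gather*}
If $k\leq2n+2$, the chains $Y_r$, $r\geq1$, have excess at most $2$.
\end{prop}
\begin{proof}
\emph{Step 1: the chain maps.} Let $C_*$ be the simplicial chain complex of the triangulation, and let $D_*$ be the chain complex of the dual cell decomposition. Both are free $\Z\Gamma$-resolutions of $\Z$ of finite rank. The intersection pairing identifies $C_j$ with the finitely supported cochains on $D_{N-j}$, and the boundary with the coboundary (with the usual signs). Denote by $|\cdot|$ the $\ell^1$ norm on $C_*$.

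Choose equivariant, augmentation preserving chain maps
\[
f:C_*\to{\rm Lip}_*(G),\qquad u:D_*\to{\rm Lip}_*(G)
\]
which factor through the system $\mathscr L_*$ in degrees at most $m$. They are constructed degree by degree, first in $\mathscr L_*$ and then in ${\rm Lip}_*(G)$. Let $C^r_*,D^r_*,f_r,u_r$ be the dilates of these objects by $\delta_r$. For a chain $c$ in general position, let $P_rc\in C^r_*$ be the cochain $\sigma\mapsto i(c,u_r\sigma)$. Then $P_r$ commutes with $\partial$. It preserves the augmentation, because $u$ maps the fundamental cycle of $\Gamma\backslash G$ to a fundamental cycle.

Choose a $\delta_2\Gamma$-equivariant, augmentation preserving chain map $\psi:D^2_*\to D_*$. Its transpose $\phi:C_*\to C^2_*$ is a chain map, which preserves the augmentation for the same reason. So there are $\delta_2\Gamma$-equivariant chain homotopies $h$ between $f$ and $f_2\phi$, and $h'$ between $u\psi$ and $u_2$. By the exactness of $\mathscr L_*$, we can choose them so that their values of dimension at most $m$ come from $\mathscr L_*$.

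For a $(k-1)$-cycle $c$, let $P'_1c\in C^2_k$ be the cochain $\sigma\mapsto i(c,h'\sigma)$, with the sign chosen so that $\phi P_1c-P_2c=\partial P_1'c$. Define $h_r$ and $P_r'$ by dilation. Then
\begin{equation}\label{step}
f_rP_rc-f_{2r}P_{2r}c=\partial\left(h_rP_rc+f_{2r}P_r'c\right).
\end{equation}

\emph{Step 2: averaging.} Take $c=g^{-1}T$, with $g$ uniformly distributed in a fundamental domain of $G/\delta_R\Gamma$. For $r\leq R$ we sum over the translates of a cell $\sigma$ and dilate. This gives the expectation
\[
\mathbb E\,|P_rc|=\frac1{{\rm vol}(G/\Gamma)}\sum_\sigma\int_G|i(\delta_{1/r}T,g\,u\sigma)|\,dg,
\]
where $\sigma$ runs over the finitely many $q$-cells of $D_*$ modulo $\Gamma$. For $r<R$ there is a similar formula for $\mathbb E|P'_rc|$, with the $q$-chains $h'\sigma$ and the lattice $\delta_2\Gamma$. The boundaries of $u\sigma$ and $h'\sigma$ are sums of values of $u$, $u_2$ and $h'$ of dimension $q-1\leq m$. So they have excess at most $e$, and Theorem \ref{L1} yields
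\begin{equation}\label{expect}
\mathbb E\,|P_rc|\leq C_0Vr^{-\kappa}\ell(r),\qquad \mathbb E\,|P'_rc|\leq C_0Vr^{-\kappa}\ell(r),
\end{equation}
with $C_0$ independent of $R$.

\emph{Step 3: the first scale.} For a simplex $\tau$ of the triangulation, define $H_g\tau$ by induction on the dimension as a Lipschitz cone, from a vertex of $g^{-1}\tau$, over the cycle
\[
g^{-1}\tau-fP_1(g^{-1}\tau)-H_g\partial\tau .
\]
These cycles have uniformly bounded diameter, so the mass of the cone is at most a constant times that of the cycle. By \eqref{crofton} we have $\mathbb E|P_1(g^{-1}\tau)|\lesssim1$, and so $\mathbb E\,\M(H_g\tau)\lesssim1$ by induction. Thus $Y_0:=H_gT$ satisfies $\partial Y_0=c-fP_1c$ and $\mathbb E\,\M(Y_0)\lesssim V$.

\emph{Step 4: the choice of $R$ and $g$.} Let $R$ be the least dyadic number with $C_0VR^{-\kappa}\ell(R)\leq\frac14$. Then $R^\kappa\lesssim V\ell(V)$. Put $T_r:=f_rP_rc$, let $Y_r$ be the chain in brackets in \eqref{step}, and put $\nu_r:=|P_rc|+|P_{2r}c|+|P'_rc|$. The mass bounds hold because $f,f_2,h$ have only finitely many values on simplices, up to left translation. If $k\leq2n+2$, then $k\leq m$, and so $Y_r$ has excess at most $2$. By \eqref{expect} and $w>\kappa$,
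\[
\mathbb E\sum_{r<R}r^w\nu_r\lesssim VR^{w-\kappa}\ell(R)\lesssim R^w .
\]
Since $|P_Rc|$ is an integer, $P_Rc=0$ with probability at least $\frac34$. By Markov's inequality there is a $g$ for which $P_Rc=0$, and for which $\M(Y_0)$ and $\sum r^w\nu_r$ are at most four times their expectations.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{main}}
The chain $Y_0+\sum_{r<R}Y_r$ is an integral filling of $T$. If $k=2n+2$, then $\M(Y_r)\lesssim r^{2n+4}\nu_r$ by \eqref{exc}. Taking $w=2n+4$, we get the upper bound in \eqref{m2}. If $k=2n+3$, then $\M(Y_r)\lesssim r^{2n+6}\nu_r$, since every chain has excess at most $3$. Taking $w=2n+6$, we get the upper bound in \eqref{m3}, without the logarithm if $n=1$.

Now let $k=2n+1$ and $w=2n+2$. We replace the $Y_r$'s by real chains of smaller mass. Let $\eta^r$ and $\zeta^r$ be the forms dual to $T_r$ and $\pm Y_r$, so that $d\zeta^r=\eta^r-\eta^{2r}$. By \eqref{J},
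\[
\Pi S_r\eta^r-\Pi S_{2r}\eta^{2r}=d\xi^r,\qquad \xi^r:=\Pi\left(S_r\zeta^r+J_r\eta^{2r}\right).
\]
As $\Pi S$ and $\Pi J$ are smoothing, $\|\delta_r^*\xi^r\|\lesssim\nu_r$. The form $\xi^r$ has degree $2n+2$, so $(\xi^r)_{\leq1}=0$ by (b). Therefore $\|\xi^r\|\lesssim r^{2n+2}\nu_r$ by \eqref{scale}.

Let $\eta$ and $\zeta^0$ be dual to $T$ and $\pm Y_0$, with $d\zeta^0=\eta-\eta^1$. Since $\eta^R=0$,
\[
\eta=d\Big((K+BS)\eta+\Pi S\zeta^0+\sum_{r<R}\xi^r\Big).
\]
The form in brackets is dual to a compactly supported real filling of $\pm T$. Its mass is $\lesssim V+\sum r^{2n+2}\nu_r\lesssim V^{\frac{2n+2}{2n+1}}$. This proves the upper bound in \eqref{m1}.\qed

\section{The lower bounds}

\subsection{Proof of the lower bounds in Theorem \ref{main}}
We use the following variant of Burillo's criterion \cite{Burillo}, in which the form need not be invariant.

\begin{lem}\label{lower}
Let $T$ be an integral Lipschitz $(k-1)$-cycle of excess at most $e$. Suppose that $T(\alpha)\neq0$ for a smooth form $\alpha$ such that $d\alpha$ is bounded and has only components of excess at least $e'$. Then $F^k_\R(V)\gtrsim V^{\frac{k+e'}{k-1+e}}$.
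\end{lem}
\begin{proof}
For $r\geq1$ we have $\M(\delta_rT)\lesssim r^{k-1+e}$. A real filling $Y$ of $\delta_rT$ satisfies
$|T(\alpha)|=|Y(\delta_{1/r}^*d\alpha)|\lesssim r^{-k-e'}\M(Y)$.
\end{proof}

Write the $l$-th quaternionic coordinate as $x_{l0}+x_{l1}\bi+x_{l2}\bj+x_{l3}\bk$, and put
\[
\beta_0:=\bigwedge_{l=1}^n\left(dx_{l0}\wedge dx_{l1}-dx_{l2}\wedge dx_{l3}\right).
\]
On each coordinate $\HH$ the $\omega_a$'s are self-dual and the factor of $\beta_0$ is anti-self-dual. So $\beta_0\in W$. It follows that $\theta_1\wedge\beta_0$ and $\theta_1\wedge\theta_2\wedge\theta_3\wedge\beta_0$ are closed. Since $\beta_0$ is primitive for each $\omega_a$, the form $\theta_1\wedge\beta_0$ is harmonic in $\wedge^*\mathfrak g^*$. It restricts to a volume form of the Heisenberg subgroup $G_0:=\C^n\times\R\bi$.

\emph{The case $k=2n+1$.} Let $T$ be the boundary of a ball in $G_0$. Its excess is at most $1$. Lemma \ref{lower}, with $d\alpha=\theta_1\wedge\beta_0$, gives the exponent $\frac{2n+2}{2n+1}$.

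\emph{The case $k=2n+2$.} Let $(z,v)$ run over the unit sphere in $\C^n\times\C$, and put
\[
y:=v\bj,\qquad p:=(1+y)^{-1},\qquad x:=2pz,\qquad t:=-2\,{\rm Im}\,p .
\]
This restriction of the Cayley transform embeds $S^{2n+1}$ in $G$. Let $T$ be its image. We have $\frac14|x|^2=|p|^2(1-|y|^2)=2\,{\rm Re}\,p-1$. So \eqref{theta} gives, on $T$,
\[
\theta=-2\,dp+\tfrac12dx\,\bar x=2\,dp\,(|z|^2\bar p-1)+2p\,dz\,\bar z\,\bar p .
\]
Now $dp=-p\,dy\,p$, $|z|^2\bar p-1=-(1+y)\bar y\bar p$ and $dy\,\bar y=dv\,\bar v$. Hence
\[
\theta=2p\left(dv\,\bar v+dz\,\bar z\right)\bar p .
\]
The form in brackets takes values in $\R\bi$. So $\theta|_T$ has rank one, and $T$ has excess at most $1$.

At $z=0$, $v=1$, the tangent space of $T$ is $p\,\C^n\oplus\R\,p\bi\bar p$. For a unit quaternion $s$, the map $(x,t)\mapsto(sx,st\bar s)$ is an isometric automorphism preserving the excess. After applying one, we may assume that this tangent space is the Lie algebra of $G_0$. Then $T(\chi\,\theta_1\wedge\beta_0)\neq0$ for a cut-off function $\chi$ supported near this point. Put $\alpha:=\Pi(\chi\,\theta_1\wedge\beta_0)$. By Theorem \ref{rumin}, $\alpha-\chi\,\theta_1\wedge\beta_0$ has excess at least $2$, and so $T(\alpha)\neq0$. The form $d\alpha=\Pi d(\chi\,\theta_1\wedge\beta_0)$ has compact support, and has excess at least $2$ by (b). Lemma \ref{lower} gives the exponent $\frac{2n+4}{2n+2}$.

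\emph{The case $k=2n+3$.} The closed form $\Phi:=\theta_1\wedge\theta_2\wedge\theta_3\wedge\beta_0$ is not exact on $\Gamma\backslash G$, since $\beta_0$ is closed and $\Phi\wedge\beta_0$ is a volume form. Let $f$ be the chain map in the proof of Proposition \ref{approx}, constructed with the system of type $(2n+2,2)$. It induces an isomorphism on the homology of $\Gamma\backslash G$. So $\int_{f\tau}\Phi\neq0$ for some $(2n+3)$-simplex $\tau$. The cycle $T:=f\partial\tau$ has excess at most $2$. Lemma \ref{lower}, with $d\alpha=\Phi$, gives the exponent $\frac{2n+6}{2n+4}$. This completes the proof of Theorem \ref{main}.\qed

\subsection{CR functions and the proof of Theorem \ref{hardy}}
Recall that $E=\R^n\times\{0\}$. It is a horizontal subgroup.

\begin{lem}\label{CR}
There is a real $n$-form $U$ with Schwartz coefficients such that $(dU)_0=0$ and $\int_EU>0$.
\end{lem}
\begin{proof}
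For $\lambda\in\R^3\setminus\{0\}$, consider the complex structure $I_\lambda:=\sum_a\lambda_aI_a/|\lambda|$ and the functions
\[
z_l^\lambda:=x_{l0}+\sqrt{-1}\sum_a\frac{\lambda_a}{|\lambda|}x_{la},\qquad
F_\lambda:=\exp\left(\sqrt{-1}\,\lambda\cdot t-\tfrac14|\lambda||x|^2\right).
\]
The forms $dz_l^\lambda$ and
\[
d_HF_\lambda=-\tfrac12|\lambda|F_\lambda\left(\langle x,dx\rangle+\sqrt{-1}\,\langle I_\lambda x,dx\rangle\right)
\]
are of type $(1,0)$ for $I_\lambda$. Take a nonzero $\chi\geq0$ in $C_0^\infty(\R^3\setminus\{0\})$ and define the Schwartz form
\[
\alpha:={\rm Re}\int\chi(\lambda)\,F_\lambda\,dz_1^\lambda\wedge\cdots\wedge dz_n^\lambda\,d\lambda.
\]
By the Lefschetz theorem, every form of type $(n+1,0)$ for $I_\lambda$ is a multiple of the complex symplectic form of $I_\lambda$, which is a linear combination of the $\omega_a$'s. So $d_H\alpha=\sum_a\omega_a\wedge\mu_a$ for some horizontal Schwartz forms $\mu_a$. Put $U:=\alpha-\sum_a\theta_a\wedge\mu_a$. Then $(dU)_0=0$. On $E$ we have $\theta=0$, $F_\lambda>0$ and $dz^\lambda_l=dx_{l0}$, so $\int_EU>0$.
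\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Let $|g|$ be a homogeneous norm on $G$, let $0<\varepsilon<1/n$, and let $R$ be large. Constants may depend on $\varepsilon$. Put $U^R:=R^{n+2}\delta_{1/R}^*U$. Since $dU$ has only components of weight at least $n+2$,
\begin{equation}\label{UR}
|dU^R|\lesssim1,\qquad |U^R(g)|\leq C_jR^2(1+|g|/R)^{-j}\quad{\rm for\ every}\ j.
\end{equation}
The integral $\int_{gE}U$ is continuous in $g$. So there is $c>0$ such that $\int_{\gamma E}U^R\geq cR^{n+2}$ for all $\gamma$ in
\[
\Gamma_R:=\{\gamma\in\Gamma:|\gamma|\leq cR\}.
\]

Orient the $n$-simplices $\tau$ of the triangulation, and let $a(\tau)$ be an integer nearest to $\int_\tau U^R$. By \eqref{UR}, the cochain $a$ is supported in the ball of radius $R^{1+\varepsilon}$. Its coboundary is uniformly bounded by Stokes' theorem. Let $\tau^*$ be the cell dual to $\tau$. Then $Y':=\sum_\tau a(\tau)\tau^*$ is an integral $(3n+3)$-chain, and $T:=\partial Y'$ satisfies
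\begin{equation}\label{massT}
\M(T)\lesssim R^{(1+\varepsilon)Q}.
\end{equation}
For $\gamma\in\Gamma_R$, the coset $\gamma E$ has $O(R^{(1+\varepsilon)n})$ simplices meeting this ball. The integral of $U^R$ over its other simplices is $O(1)$. Hence
\[
a(\gamma E)\geq cR^{n+2}-O(R^{(1+\varepsilon)n})\geq\tfrac c2R^{n+2}.
\]

The image of $E$ in $\Gamma\backslash G$ is an embedded torus. Lift a Thom form of a thin tubular neighborhood of this torus to a bounded closed $(3n+3)$-form $\Psi_{\gamma E}$ supported near $\gamma E$. These forms have disjoint supports for distinct cosets, and $Y'(\Psi_{\gamma E})=a(\gamma E)$ for a suitable orientation. Put $\Psi:=\sum_{\gamma\in\Gamma_R}\Psi_{\gamma E}$. The set $\Gamma_R$ has $\gtrsim R^Q$ elements, and each coset of $E$ contains $O(R^n)$ of them. So
\[
|\Psi|\lesssim R^n,\qquad Y'(\Psi)\gtrsim R^{Q+n+2}.
\]
Since $\Psi$ is exact on $G$, every real filling $Y$ of $T$ satisfies $Y(\Psi)=Y'(\Psi)$. Therefore $\M(Y)\gtrsim R^{Q+2}$. Together with \eqref{massT}, this gives
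\[
F^{3n+3}_\R(V)\gtrsim V^{\frac{Q+2}{(1+\varepsilon)Q}} .
\]
As $\frac{Q+2}{Q}=\frac{2n+4}{2n+3}$ and $\varepsilon$ is arbitrarily small, the theorem follows.
\end{proof}

\end{document}
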